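\documentclass[11pt]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\rC}{\mathrm C}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\rU}{\mathrm U}
\newcommand{\PC}{\mathcal P_{\rC}}
\newcommand{\PZ}{\mathcal P_{\rZ}}
\newcommand{\PU}{\mathcal P_{\rU}}
\newcommand{\one}{\mathbf 1}

\title{\bf A lattice-path proof of the extended Cullen and Zhao identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short common proof of Shalev's parametric extensions of the series of Cullen and Zhao for $1/\pi^4$ and $\pi^4$, which imply ten conjectures of Z.-W.~Sun. We write the Wilf--Zeilberger (WZ) seed of Dougall's ${}_7F_6$ in a symmetric form, in which each series is the weight of a lattice path. Two computations with a quartic polynomial show that the steps of a path can be reordered, and one limit then gives all three sums. The proof uses no computer-generated certificate and no theory of entire functions. It also gives closed forms for the polynomials in the summands.
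\end{abstract}
\noindent\textbf{Keywords:} Ramanujan-type series, WZ method, lattice paths, Weyl groups, harmonic numbers

\section{Introduction and preliminaries}

Among the analogues of Ramanujan's series for $1/\pi$ \cite{ramanujan}, surveyed in \cite{cohenguillera}, are the three formulas
\begin{equation}\label{eq:three}
\sum_{n\ge0}w_{\rC}(n)P_{\rC}(n)=\frac{2048}{\pi^4},\qquad
\sum_{n\ge0}w_{\rZ}(n)P_{\rZ}(n)=\frac{768}{\pi^4},\qquad
\sum_{n\ge1}w_{\rU}(n)P_{\rU}(n)=8\pi^4,
\end{equation}
where
\begin{equation}\label{eq:weights}
\begin{aligned}
w_{\rC}(n)&=\frac{(\frac12)_n^7(\frac14)_n(\frac34)_n}{(1)_n^9}\Bigl(\frac1{4096}\Bigr)^n
=\binom{4n}{2n}\frac{(\frac12)_n^{16}}{(2n)!^8},\\
w_{\rZ}(n)&=\frac{(\frac12)_n^5(\frac13)_n(\frac23)_n(\frac14)_n(\frac34)_n}{(1)_n^9}\Bigl(-\frac{27}{256}\Bigr)^n
=(-1)^n\binom{3n}{n}\frac{(\frac12)_n^{10}(\frac12)_{2n}}{n!^4\,(2n)!^4},\\
w_{\rU}(n)&=\frac{(1)_n^7}{n^7(\frac12)_n^5(\frac13)_n(\frac23)_n}\Bigl(\frac4{27}\Bigr)^n
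=\frac{(2n)!\,(n-1)!^7}{(3n)!\,(\frac12)_n^6},
\end{aligned}
\end{equation}
and
\begin{align*}
P_{\rC}(n)&=43680n^4+20632n^3+4340n^2+466n+21,\\
P_{\rZ}(n)&=4528n^4+3180n^3+972n^2+147n+9,\\
P_{\rU}(n)&=92n^3-84n^2+27n-3.
\end{align*}
The first was discovered by J.~Cullen and the other two by Y.~Zhao \cite{zhao}; the third is called the \emph{upside-down} series. Au \cite{au} proved them with his WZ seeds, and Guillera \cite{guillera} simplified several of Au's proofs, including that of Cullen's formula. Recently Shalev \cite{shalev} inserted four free parameters into each of the first two series and three into the last, and found that the sums are then trigonometric functions. From these extensions he obtained identities of Borwein--Bradley type and ten conjectures of Sun \cite{sun1,sun2}.

\subsection*{Main results}

We prove Shalev's extensions \cite[Theorems~3.1 and~3.2]{shalev}, with their full ranges of parameters, by a single elementary argument. They are Theorems~\ref{thm:CZ} and~\ref{thm:U} below, and Sun's conjectures are Corollary~\ref{cor:sun}. These statements are Shalev's. Our contribution is the proof, together with closed forms for the polynomials in the summands. The Cullen and Zhao polynomials are given in \cite{shalev} by lists of $24$ and $45$ coefficients, whereas in \eqref{eq:PC} and \eqref{eq:PZ} each is a sum of two products. When the parameters vanish, for example, the first reads
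\[
P_{\rC}(n)=256\,n(6n+1)(28n^2+8n+1)+21(4n+1)(2n+1)^3 .
\]

\subsection*{Method}

The only earlier proof that we know is the one in \cite[\S7]{shalev}. It uses two seeds and three computer-generated certificates to show that the sums are periodic. Estimates on vertical strips then reduce each identity to the vanishing of a trigonometric polynomial, which is checked at six, five and three special points respectively.

We use one quotient of Gamma functions, which assigns a weight to each of sixteen kinds of lattice step. By symmetry there are only two ways in which two different steps can be related, and in both cases a few lines show that the steps commute (Lemma~\ref{lem:commute}). There is also a hyperplane along which one can travel with weight zero. We slide a path along this hyperplane to infinity, where only its first step keeps a nonzero weight (Proposition~\ref{prop:path}). Three choices of path give the three identities.

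Much of this has known sources. The weight of a step is the summand of Dougall's ${}_7F_6$ \cite{dougall} in other coordinates; as a WZ seed it appears in \cite[\S3.3]{au} and, with one more parameter, in \cite[Theorem~2.1]{houmu}. Path independence in the WZ method goes back to Gosper \cite{gosper} and Zeilberger \cite{zeilberger}. Guillera \cite{guillera} uses WZ pairs that vanish on a boundary, and finds some constants by sending a parameter to infinity. Our coordinates were suggested by the Weyl group symmetries of very-well-poised series \cite{lievens,mishev}, and by the symmetry of the Cullen summand observed in \cite[Proposition~4.1]{shalev}. No result of these papers is used in our proofs. Of the Gamma function we need the recurrence, the reflection and duplication formulas, and the relation
\begin{equation}\label{eq:ratio}
\G(k+a)/\G(k+b)\sim k^{a-b}\qquad(k\to+\infty).
\end{equation}

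Section~\ref{sec:seed} defines the steps and their weights. Section~\ref{sec:theorems} states the theorems, Section~\ref{sec:sun} deduces Sun's conjectures, and Section~\ref{sec:proofs} contains the proofs of the theorems. Throughout, $\G(a\pm b)$ stands for $\G(a+b)\G(a-b)$, and $(a\pm b)_n$ for $(a+b)_n(a-b)_n$.

\section{A symmetric form of Dougall's \texorpdfstring{${}_7F_6$}{7F6} seed}\label{sec:seed}

Let $\mathcal E$ be the set of the sixteen vectors in $\{1,-1\}^5$ with an even number of minus signs, and let $\one=(1,1,1,1,1)$. For a point $z=(\mu;x)\in\mathbb C\times\mathbb C^5$ put
\[
\xi_\eps=\tfrac12\bigl(\mu+1-\langle\eps,x\rangle\bigr)\quad(\eps\in\mathcal E),\qquad
h(z)=(-1)^{2\mu}\,\frac{\G(2\mu)\prod_{\eps\in\mathcal E}\G(\xi_\eps)}{\prod_{i=1}^5\G(\mu\pm x_i)},
\]
where $\langle\eps,x\rangle=\sum_i\eps_ix_i$ and $(-1)^{2\mu}=e^{2\pi\mathrm i\mu}$. We call $z$ \emph{regular} if $2\mu\notin\{0,-1,-2,\dots\}$ and no $\xi_\eps$ is an integer.

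For $\eta\in\mathcal E$, the \emph{step} $\eta$ leads from $z$ to $z+\frac12(1;\eta)$ and has the \emph{weight}
\begin{equation}\label{eq:F}
F_\eta(z)=h(z)\,\frac{3\mu+1+s}{(\mu-1-s)\prod_{i=1}^5(\mu+\eta_ix_i)},\qquad s=\langle\eta,x\rangle .
\end{equation}
A \emph{path} is a sequence of steps, and its weight is the sum of their weights. A step raises $2\mu$ by $1$ and changes each $\xi_\eps$ by $0$, $1$ or $-1$, so it takes regular points to regular points. The weights are holomorphic at regular points, because $\mu-1-s=2(\xi_\eta-1)$ and each factor $\mu+\eta_ix_i$ is absorbed by a Gamma function in the denominator of $h$.

The function $h$ is invariant under permutations of $x_1,\dots,x_5$ and under even numbers of sign changes, which together form the Weyl group $W(D_5)$. Hence these \emph{symmetries} take a path to a path of the same weight.

Two steps that differ in four positions together raise $\mu$ by $1$, change one $x_i$ by $1$ or $-1$, and fix the others. We call such a pair a \emph{long step}. Its weight involves the polynomial
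\begin{equation}\label{eq:q}
q(\kappa,\mu;y)=\kappa\mu(\kappa+\mu)\Bigl(\kappa^2+\kappa\mu+\mu^2-\frac12\sum_{i=1}^4y_i^2\Bigr)+\frac{\mu}{16}\Delta(y)+\Bigl(\kappa+\frac\mu2\Bigr)y_1y_2y_3y_4,
\end{equation}
where $y\in\mathbb C^4$ and $\Delta(y)=2\sum_iy_i^4-\bigl(\sum_iy_i^2\bigr)^2$.

\begin{lemma}\label{lem:commute}
Let $z$ be regular, and let $A=(1;0,0,0,0,-1)$.
\begin{enumerate}
\item[(i)] The weight of a finite path from $z$ does not depend on the order of its steps.
\item[(ii)] Every long step from $z$ to $z+A$ has the weight
\begin{equation}\label{eq:G}
G(z)=(-1)^{2\mu}\,\frac{2\,q\bigl(\frac{\mu+1-x_5}2,\mu;x_1,\dots,x_4\bigr)\,\G(2\mu)\prod_{\eps\in\mathcal E}\G(\xi_\eps)}{\G(\mu+x_5)\,\G(\mu+2-x_5)\prod_{i=1}^4\G(\mu+1\pm x_i)} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to consider paths of two different steps, and by continuity we may take $z$ generic. After a symmetry, the first step is $\one$ and the second is $\eps=(-1,-1,1,1,1)$ or $\eps=(-1,-1,-1,-1,1)$. Let $h(z)S$ be the weight of this path. The sign change $x_i\mapsto\eps_ix_i$ exchanges the two steps, so for (i) we must show that it leaves $S$ unchanged.

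Put $s=\sum_ix_i$ and $s'=\sum_i\eps_i(x_i+\frac12)$. Among the arguments of the Gamma functions in $h$, the step $\one$ raises $2\mu$, the five $\mu+x_i$ and the five $\frac12(\mu+1+s)-x_i$ by $1$. It lowers $\xi_\one$ by $1$ and fixes the rest. Therefore
\begin{equation}\label{eq:S}
S\cdot(\mu-1-s)\prod_{i=1}^5(\mu+x_i)=3\mu+1+s-4\mu\,\frac{3\mu+\frac52+s'}{\mu-\frac12-s'}\prod_{i=1}^5\frac{\frac12(\mu+1+s)-x_i}{\mu+\frac12+\eps_i(x_i+\frac12)} .
\end{equation}

\emph{Two minus signs.} Put $t=x_1+x_2$, $d=x_1-x_2$, $b=\mu+1+x_3+x_4+x_5$ and
\[
\Pi=\prod_{i=3}^5(\mu+1+x_i),\qquad R(t)=(2\mu+2+b-t)\prod_{i=3}^5\Bigl(\frac{b+t}2-x_i\Bigr).
\]
Then \eqref{eq:S} becomes
\[
S=\frac{\frac14\bigl((2\mu+t)^2-b^2\bigr)\bigl((2\mu-t)^2-d^2\bigr)\Pi-\mu(b^2-d^2)R(t)}{\bigl((2\mu-b)^2-t^2\bigr)(\mu^2-x_1^2)(\mu^2-x_2^2)\,\Pi\,\prod_{i=3}^5(\mu+x_i)} .
\]
The sign change sends $(t,d)$ to $(-t,-d)$, so we need the numerator to be even in $t$. The odd part of its first term is $\mu(b^2-d^2)\,t\,\Pi$. The roots of the quartic $R$ add up to $0$, so the odd part of $R$ is a constant multiple of $t$. At the root $t_0=2\mu+2+b$ we have $R(t_0)-R(-t_0)=2t_0\Pi$. Hence the odd part of $R$ is $t\,\Pi$, and the odd parts of the two terms cancel.

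\emph{Four minus signs.} Put $\kappa=\frac12(\mu+1+x_5)$, $t=\frac12(x_1+\dots+x_4)$ and $r(y)=\prod_{i=1}^4(y-x_i)$. Now $\mu-\frac12-s'$ is twice the numerator of the factor $i=5$ in \eqref{eq:S}, and so
\[
S=\frac{J(r)}{\kappa(\mu+x_5)\prod_{i=1}^4(\mu^2-x_i^2)},\qquad
J(r)=\frac{\kappa(\mu+\kappa+t)\,r(\mu)-\mu(\mu+\kappa-t)\,r(\kappa+t)}{\mu-\kappa-t}.
\]
The expression $J$ is linear in the polynomial $r$, and
\begin{align*}
J(1)&=-\kappa-\mu,& J\bigl(y(y-t)\bigr)&=\kappa\mu(\kappa+\mu),\\
J(y)&=-\mu t,& J\bigl(y^2(y-t)^2\bigr)&=\kappa\mu(\kappa+\mu)(\kappa^2+\kappa\mu+\mu^2-t^2).
\end{align*}
Our quartic $r$ is the sum of $y^2(y-t)^2+\bigl(t^2-\frac12\sum_{i\le4}x_i^2\bigr)y(y-t)$ and the linear polynomial that agrees with $r$ at $0$ and $t$. Thus
\[
J(r)=\kappa\mu(\kappa+\mu)\Bigl(\kappa^2+\kappa\mu+\mu^2-\frac12\sum_{i=1}^4x_i^2\Bigr)-\kappa\,r(0)-\mu\,r(t).
\]
Since $r(0)=x_1x_2x_3x_4$ and $16\,r(t)=8\,r(0)-\Delta(x_1,\dots,x_4)$, this is $q(\kappa,\mu;x_1,x_2,x_3,-x_4)$. So $S$ is invariant under every even sign change of $x_1,\dots,x_4$. This proves (i), and shows that all long steps that raise $x_5$ have the weight $h(z)S$. Changing the signs of $x_4$ and $x_5$ gives (ii).
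\end{proof}

\section{The extended series of Cullen and Zhao}\label{sec:theorems}

We use the coordinates of \cite{shalev}. For $\theta\in\mathbb C^4$ let $\sigma=\theta_1+\dots+\theta_4$ and
\begin{equation}\label{eq:coords}
\varphi_i=\tfrac\sigma2-\theta_{5-i}\quad(1\le i\le4),\qquad \tau_1=\tfrac\sigma2,\qquad \tau_j=\theta_1+\theta_j-\tfrac\sigma2\quad(2\le j\le4).
\end{equation}
If $y$ is one of the three vectors $\theta,\varphi,\tau$, then the sixteen half-sums $\frac12(\pm y_1\pm y_2\pm y_3\pm y_4)$ are the coordinates of the other two vectors and their negatives. For $y=\varphi$, an odd number of minus signs gives the numbers $\pm\theta_i$, and an even number gives the numbers $\pm\tau_i$. Put $\sinc t=(\sin t)/t$, $\sinc0=1$, and
\[
V=\prod_{i=1}^4\cos\pi\theta_i,\qquad E=\prod_{i=1}^4\cos\pi\tau_i,\qquad
\Omega=\pi^4\prod_{i=1}^4\sinc(\pi\varphi_i),\qquad p=\varphi_1\varphi_2\varphi_3\varphi_4 .
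\]
With $C_y=\sum_i\cos2\pi y_i$, expansion into exponentials gives $8V=C_\tau+C_\varphi$, $8E=C_\theta+C_\varphi$ and $8\prod_i\sin\pi\varphi_i=C_\tau-C_\theta$. This proves the relation
\begin{equation}\label{eq:trig}
V-E=p\,\Omega,
\end{equation}
which is also \cite[Lemma~2.1]{shalev}.

For $\ell\in\mathbb C^4$ with $\ell_1+\dots+\ell_4=0$ let $\lambda=(\ell_1+\ell_2,\ell_1+\ell_3,\ell_1+\ell_4)$. We write $N=2n+1$ and $\varphi^*=(\varphi_1,\varphi_2,\varphi_3,-\varphi_4)$, and $\varphi+\frac n2$ for the vector with coordinates $\varphi_i+\frac n2$. Define $\PC$, $\PZ$ and $\PU$ by
\begin{align}
N^{10}\,\PC(n;\varphi)&=2048N\,q\bigl(\tfrac N2,2n;\varphi\bigr)\prod_{i=1}^4(N^2-\varphi_i^2)\notag\\
&\qquad+16(4n+1)\,q\bigl(\tfrac N2,N;\varphi^*\bigr)\prod_{i=1}^4(N^2-4\tau_i^2),\label{eq:PC}\\
N^{5}\,\PZ(n;\theta)&=512\,q\bigl(\tfrac N2,\tfrac{3n}2;\varphi+\tfrac n2\bigr)\prod_{i=1}^4(N+\varphi_i)\notag\\
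&\qquad+3(3n+1)(\sigma+4n+1)(\sigma+6n+3)\prod_{j=2}^4(N^2-4\tau_j^2),\label{eq:PZ}\\
n(2n-1)\,\PU(n;\ell)&=64\,q\bigl(\tfrac{3n}4,n-\tfrac12;\lambda_1,\lambda_2,\lambda_3,-\tfrac n2\bigr).\label{eq:PU}
\end{align}
These are the polynomials tabulated in \cite{shalev}; see Appendix~\ref{app}. When the parameters vanish they reduce to $P_{\rC}$, $P_{\rZ}$ and $P_{\rU}$, and the next two theorems reduce to \eqref{eq:three}.

\begin{theorem}[Shalev]\label{thm:CZ}
Suppose that no $\varphi_i$ is a nonzero integer. Then, with absolute and locally uniform convergence,
\begin{equation}\label{eq:cullen}
\sum_{n\ge0}w_{\rC}(n)\,\PC(n;\varphi)\,
\frac{\prod_{k=0}^{n-1}\prod_{i=1}^4\bigl(1-\frac{4\theta_i^2}{(2k+1)^2}\bigr)\bigl(1-\frac{4\tau_i^2}{(2k+1)^2}\bigr)}{\prod_{k=1}^{2n+1}\prod_{i=1}^4\bigl(1-\frac{\varphi_i^2}{k^2}\bigr)}
=\frac{1024\,(V+E)}{\Omega}
\end{equation}
and
\begin{multline}\label{eq:zhao}
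\sum_{n\ge0}w_{\rZ}(n)\,\PZ(n;\theta)\,
\frac{\prod_{k=0}^{n-1}\Bigl[\prod_{i=1}^4\bigl(1+\frac{2\theta_i}{2k+1}\bigr)\prod_{j=2}^4\bigl(1-\frac{4\tau_j^2}{(2k+1)^2}\bigr)\Bigr]\prod_{k=0}^{2n-1}\bigl(1+\frac{\sigma}{2k+1}\bigr)}
{\prod_{k=1}^{n}\prod_{i=1}^4\bigl(1-\frac{\varphi_i}{k}\bigr)\ \prod_{k=1}^{2n+1}\prod_{i=1}^4\bigl(1+\frac{\varphi_i}{k}\bigr)}\\
=\frac{256\,(V+2E)}{\Omega}.
\end{multline}
\end{theorem}

\begin{theorem}[Shalev]\label{thm:U}
Suppose that $\ell_1+\dots+\ell_4=0$ and that no $\lambda_j$ lies in $\frac12+\mathbb Z$. Then, with absolute and locally uniform convergence,
\begin{equation}\label{eq:upside}
\sum_{n\ge1}w_{\rU}(n)\,\PU(n;\ell)\,
\frac{\prod_{k=1}^{n-1}\prod_{i=1}^4\bigl(1-\frac{\ell_i}{k}\bigr)\bigl(1+\frac{2\ell_i}{k}\bigr)}{\prod_{k=0}^{n-1}\prod_{j=1}^3\bigl(1-\frac{4\lambda_j^2}{(2k+1)^2}\bigr)}
=8\pi^4\,\frac{\prod_{i=1}^4\sinc(\pi\ell_i)}{\prod_{j=1}^3\cos\pi\lambda_j}.
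\end{equation}
\end{theorem}

The proofs are in Section~\ref{sec:proofs}. Euler's products for the sine and cosine turn the right-hand side of \eqref{eq:upside} into the infinite product displayed in \cite[Theorem~3.2]{shalev}. The Borwein--Bradley-type identities of \cite[Corollary~4.3]{shalev} are restrictions of \eqref{eq:cullen}--\eqref{eq:upside} to lines.

\section{The ten conjectures of Sun}\label{sec:sun}

For completeness we recall how Sun's conjectures follow. The deduction is that of \cite[Theorem~5.1]{shalev}, phrased without restricting to lines. Let $H_n^{(r)}=\sum_{k=1}^nk^{-r}$ and $H_n=H_n^{(1)}$. Let $e_j$, $f_j$ and $g_j$ be the elementary symmetric functions of the $\varphi_i^2$, the $\theta_i$ and the $\ell_i$, respectively.

\begin{corollary}\label{cor:sun}
In each row of Table~\ref{tab:sun}, the series $\sum_nw(n)\bigl(P(n)X_n+Y_n\bigr)$ has the stated sum. Here $w$, $P$ and the range of $n$ are those of \eqref{eq:three} with the letter of the row.
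\end{corollary}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lllll@{}}\toprule
 & $X_n$ & $Y_n$ & sum & source\\\midrule
C2 & $7H^{(2)}_{2n}-2H^{(2)}_n$ & $3624n^2+926n+69$ & $2048/(3\pi^2)$ & $-[e_1]$\\
C4 & $17H^{(4)}_{2n}-H^{(4)}_n$ & $(1796n+193)/N$ & $8704/45$ & $-[e_2]$\\
C6 & $127H^{(6)}_{2n}-2H^{(6)}_n$ & $1323(4n+1)/N^3$ & $126976\pi^2/945$ & $-[e_3]$\\
C8 & $4354H^{(8)}_{2n}-17H^{(8)}_n$ & $-4182(4n+1)/N^5$ & $-197632\pi^4/4725$ & $-2[e_4]$\\
Z1 & $H_{4n}+\frac12H_{2n}$ & $-484n^3-108n^2+9n+3$ & $0$ & $[f_1]$\\
Z2 & $11H^{(2)}_{2n}-4H^{(2)}_n$ & $1780n^2+633n+63$ & $512/\pi^2$ & $[f_2]$\\
Z3 & $9H^{(3)}_{2n}-2H^{(3)}_n$ & $-(916n^2+65n-9)/N$ & $0$ & $[f_3]$\\
Z4 & $49H^{(4)}_{2n}-2H^{(4)}_n$ & $(5996n^2+3071n+329)/N^2$ & $4096/15$ & $-[f_4]$\\
U2 & $8H^{(2)}_{2n-1}-7H^{(2)}_{n-1}$ & $12-44n$ & $16\pi^6/3$ & $-[g_2]$\\
U3 & $7H^{(3)}_{n-1}$ & $-8(5n-1)/(2n-1)$ & $0$ & $[g_3]$\\
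U4 & $64H^{(4)}_{2n-1}+13H^{(4)}_{n-1}$ & $32/n$ & $248\pi^8/45$ & $[g_4]$\\\bottomrule
\end{tabular}
\caption{Sun's ten conjectures \cite{sun1,sun2} and Shalev's identity U3. Here $N=2n+1$, and $[u]$ is the coefficient of $u$ in \eqref{eq:cullen}, \eqref{eq:zhao} or \eqref{eq:upside}.}\label{tab:sun}
\end{table}

\begin{proof}
The terms of \eqref{eq:cullen}, \eqref{eq:zhao} and \eqref{eq:upside} are power series in the $e_j$, the $f_j$ and the $g_j$, respectively. By uniform convergence near the origin, coefficients may be extracted term by term. Write $\equiv$ for equality up to monomials of degree at least $2$ in these variables. The formulas of Appendix~\ref{app} give the linear terms of $\PC$, $\PZ$ and $\PU$, and the factors of the products satisfy
\begin{align*}
\textstyle\prod_i(1-4\theta_i^2t^2)(1-4\tau_i^2t^2)&\equiv1-8e_1t^2-16e_2t^4-128e_3t^6-2176e_4t^8,\\
\textstyle\prod_i(1+\varphi_it)&\equiv1+f_1t+f_2t^2-f_3t^3+f_4t^4,\\
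\textstyle\prod_{j\ge2}(1-4\tau_j^2t^2)&\equiv1+8f_2t^2-64f_4t^4,\\
\textstyle\prod_i(1-\ell_it)(1+2\ell_it)&\equiv1+5g_2t^2+7g_3t^3+17g_4t^4,\\
\textstyle\prod_j(1-4\lambda_j^2t^2)&\equiv1+8g_2t^2-64g_4t^4.
\end{align*}
In a product over $t=1/k$ or $t=1/(2k+1)$ the linear terms add up to harmonic numbers. To the same order, the three right-hand sides are
\begin{gather*}
\frac{2048}{\pi^4}\Bigl(1-\frac{\pi^2}3e_1-\frac{17\pi^4}{180}e_2-\frac{62\pi^6}{945}e_3+\frac{193\pi^8}{18900}e_4\Bigr),\\
\frac{768}{\pi^4}\Bigl(1+\frac{2\pi^2}3f_2-\frac{16\pi^4}{45}f_4\Bigr),\qquad
8\pi^4\Bigl(1-\frac{2\pi^2}3g_2+\frac{31\pi^4}{45}g_4\Bigr).
\end{gather*}
Each row is now the coefficient named in its last column. For example, the coefficient of $e_3$ in $\PC$ is $-P_{\rC}(n)/N^6-1323(4n+1)/N^3$. In the quotient of products in \eqref{eq:cullen} it is $H^{(6)}_{2n+1}-128\sum_{k<n}(2k+1)^{-6}=N^{-6}-127H^{(6)}_{2n}+2H^{(6)}_n$. Together these give C6.
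\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We call $\mu+x_5$ the \emph{height} of the point $z=(\mu;x)$, and we put
\[
L(z)=(-1)^{2\mu}\prod_{\eps\in\mathcal E,\ \eps_5=-1}\G(\xi_\eps).
\]
The three series will be the weights of paths in the directions
\[
v_{\rC}=(2;0,0,0,0,0),\qquad v_{\rZ}=\tfrac12(3;1,1,1,1,-1),\qquad v_{\rU}=(2;0,0,0,-1,-1).
\]

\begin{proposition}\label{prop:path}
Let $z_0$ be a regular point of height $0$, and let $v$ be $v_{\rC}$, $v_{\rZ}$ or $v_{\rU}$. If $W_n$ is the weight of a path from $z_0$ to $z_0+nv$, then $W_n\to L(z_0)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $n\ge1$. A step $\eta$ raises the height by $1$ if $\eta_5=1$, and preserves it otherwise. The end of the path has positive height, so by Lemma~\ref{lem:commute} we may assume that the first step has $\eta_5=1$. All later steps then start at height at least $1$.

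Append to the path $k$ long steps in the direction $A$, and move them to the front. There they have weight $0$, because of the factor $1/\G(\mu+x_5)$ in \eqref{eq:G}. Hence
\begin{equation}\label{eq:slide}
W_n+\sum_{j=0}^{k-1}G(z_0+nv+jA)=\text{the weight of the path translated by $kA$}.
\end{equation}
Let $z$ be a point of the path, of height $m$, and let $k\to\infty$. Translation by $kA$ fixes $m$ and $L(z)$. By \eqref{eq:ratio}, at the point $z+kA$ the remaining factors of $h$ satisfy
\[
\frac{\G(2\mu)}{\G(\mu-x_5)}\sim(2k)^m,\qquad
\frac{\prod_{\eps_5=1}\G(\xi_\eps)}{\prod_{i=1}^4\G(\mu\pm x_i)}\sim k^{4-4m}.
\]
So \eqref{eq:F} gives
\[
F_\eta(z+kA)\sim L(z)\,\frac{2^m}{m!}\,k^{-3m}\quad\text{if }\eta_5=1,\qquad
F_\eta(z+kA)=O(k^{-3m})\quad\text{if }\eta_5=-1 .
\]
Only the first step survives in the limit, and \eqref{eq:slide} becomes
\begin{equation}\label{eq:remainder}
L(z_0)-W_n=\sum_{K\ge n}G\bigl(z_0+nv+(K-n)A\bigr).
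\end{equation}

It remains to bound this sum. In its $K$-th term, each argument of a Gamma function is a constant plus an integer between $0$ and $4K$. By \eqref{eq:ratio} and the regularity of $z_0$, the term has modulus at most $CK^CQ$, where $C$ does not depend on $n$ or $K$, and $Q$ is the quotient of the factorials of these integers. With $B=\binom{K+n}n$, the three directions give
\begin{align*}
Q_{\rC}&=\frac{(2K+2n)!\,n!^8\,K!^8}{(2n)!\,(2K)!\,(K+n)!^8}=\binom{2K+2n}{2n}B^{-8},\\
Q_{\rZ}&=\frac{(2K+n)!\,n!^4\,(K-n)!\,K!^6\,(K+n)!}{n!\,(2K)!\,K!^4\,(K+n)!^4}=\binom{2K+n}{n}\binom Kn^{-1}B^{-3},\\
Q_{\rU}&=\frac{(2K+2n)!\,n!^4\,K!^4\,(K+n)!^4}{n!\,(2K+n)!\,K!\,(K+n)!^6\,(K+2n)!}=\binom{2K+2n}{n}\binom{K+2n}n^{-1}B^{-3}.
\end{align*}
For an integer $a\ge1$, Bernoulli's inequality gives $\binom{aK+n}n=\prod_{j=1}^n(1+aK/j)\le B^a$. Hence $\binom{2K+n}n\le B^2$, $\binom{2K+2n}{2n}\le\binom{2K+n}n^2\le B^4$ and, as $n\le K$, $\binom{2K+2n}n\le B^3$. Also $\binom{K+2n}n\ge B$. So $Q\le1/B$ in all three cases. Fix an integer $n_0>C+1$. For $n\ge n_0$ the sum \eqref{eq:remainder} has modulus at most $C\sum_{K\ge n}K^C/\binom{K+n_0}{n_0}$, which is the tail of a convergent series.
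\end{proof}

Let $T_{\rC}(n)$, $T_{\rZ}(n)$ and $T_{\rU}(n)$ be the terms of \eqref{eq:cullen}, \eqref{eq:zhao} and \eqref{eq:upside}. On compact sets of allowed parameters the $k$-th factors of their products are $1+O(1/k)$, so $T(n)=O(n^C|w(n)|)$ for some $C$. As the $w(n)$ decrease geometrically, the series converge absolutely and locally uniformly. Both sides of each identity are therefore continuous, and we may assume that the parameters are generic.

\subsection*{The Cullen and Zhao paths}

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
At a point $(\mu;\varphi,x_5)$ the numbers $\xi_\eps$ are $\frac12(\mu+1+x_5)\pm\theta_i$ for $\eps_5=-1$ and $\frac12(\mu+1-x_5)\pm\tau_i$ for $\eps_5=1$. Both paths start at $z_0=(1;\varphi,-1)$, which is regular and has height $0$. By the reflection formula,
\begin{equation}\label{eq:c}
L(z_0)=\prod_{i=1}^4\G(\tfrac12\pm\theta_i)=\frac{cE}{\Omega},\qquad\text{where}\quad
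c=\prod_{i=1}^4\frac{\G(\frac12\pm\theta_i)\,\G(\frac12\pm\tau_i)}{\G(1\pm\varphi_i)} .
\end{equation}

\emph{The identity \eqref{eq:cullen}.} By \eqref{eq:weights},
\[
T_{\rC}(n)=N^8\,\PC(n;\varphi)\,a_n,\qquad
a_n=\binom{4n}{2n}\prod_{i=1}^4\frac{(\frac12\pm\theta_i)_n(\frac12\pm\tau_i)_n}{(1\pm\varphi_i)_{2n+1}} .
\]
Take long steps that alternately raise and lower $x_5$:
\[
z_0=(1;\varphi,-1)\to(2;\varphi,0)\to(3;\varphi,-1)\to(4;\varphi,0)\to\cdots .
\]
This path passes through all the points $z_0+nv_{\rC}$. The long step from $(2n;\varphi,0)$ has weight $G(2n;\varphi,0)$. By the symmetry that changes the signs of $x_4$ and $x_5$, the one from $(N;\varphi,-1)$ has weight $G(N;\varphi^*,1)$. From \eqref{eq:G},
\begin{alignat*}{2}
G(2n;\varphi,0)&=c\,a_n\,\frac{q(\frac N2,2n;\varphi)}{N}\prod_{i=1}^4(N^2-\varphi_i^2)&\qquad&(n\ge1),\\
G(N;\varphi^*,1)&=c\,a_n\,\frac{(4n+1)\,q(\frac N2,N;\varphi^*)}{128N^2}\prod_{i=1}^4(N^2-4\tau_i^2)&&(n\ge0).
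\end{alignat*}
Both right-hand sides decrease geometrically, and by \eqref{eq:PC} they add up to $c\,T_{\rC}(n)/2048$ for all $n\ge0$. At $n=0$ the first of them is not part of the path, and it equals $c\,q(\frac12,0;\varphi)=cp/2$. Proposition~\ref{prop:path}, \eqref{eq:c} and \eqref{eq:trig} now give
\[
\sum_{n\ge0}T_{\rC}(n)=2048\Bigl(\frac E\Omega+\frac p2\Bigr)=\frac{1024\,(V+E)}\Omega .
\]

\emph{The identity \eqref{eq:zhao}.} By \eqref{eq:weights},
\[
T_{\rZ}(n)=N^4\,\PZ(n;\theta)\,b_n,\qquad
b_n=(-1)^n\binom{3n}n\frac{(\frac12+\tau_1)_{2n}\prod_{i=1}^4(\frac12+\theta_i)_n\prod_{j=2}^4(\frac12\pm\tau_j)_n}{\prod_{i=1}^4(1-\varphi_i)_n(1+\varphi_i)_{2n+1}} .
\]
Put $u_n=(\frac{3n}2;\varphi+\frac n2,-\frac n2)$, and alternate the step $\one$ with a long step that lowers $x_5$:
\[
z_0=u_0+A\to u_1\to u_1+A\to u_2\to\cdots .
\]
Here $u_n+A=z_0+nv_{\rZ}$. At $u_n$ the numbers $\xi_\eps$ are
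\[
n+\tfrac12+\theta_i,\quad\tfrac12-\theta_i\quad(1\le i\le4),\qquad
2n+\tfrac12+\tau_1,\quad\tfrac12-\tau_1,\quad n+\tfrac12\pm\tau_j\quad(2\le j\le4),
\]
and at $u_n+A$ the eight that involve $\tau$ are larger by $1$. So \eqref{eq:G} and \eqref{eq:F} give
\begin{alignat*}{2}
G(u_n)&=c\,b_n\,\frac{2\,q(\frac N2,\frac{3n}2;\varphi+\frac n2)}{3N}\prod_{i=1}^4(N+\varphi_i)&\qquad&(n\ge1),\\
F_\one(u_n+A)&=c\,b_n\,\frac{(3n+1)(\sigma+4n+1)(\sigma+6n+3)}{256N}\prod_{j=2}^4(N^2-4\tau_j^2)&&(n\ge0).
\end{alignat*}
By \eqref{eq:PZ} the right-hand sides add up to $c\,T_{\rZ}(n)/768$. The first one at $n=0$ is again missing from the path, and this time it equals $cp/3$. As before,
\[
\sum_{n\ge0}T_{\rZ}(n)=768\Bigl(\frac E\Omega+\frac p3\Bigr)=\frac{256\,(V+2E)}\Omega .\qedhere
\]
\end{proof}

\subsection*{The upside-down path}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
By \eqref{eq:weights},
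\[
T_{\rU}(n)=\frac{(2n)!\,\PU(n;\ell)}{(n-1)!\,(3n)!}\,\frac{\prod_{i=1}^4(1-\ell_i)_{n-1}(1+2\ell_i)_{n-1}}{\prod_{j=1}^3(\frac12\pm\lambda_j)_n}.
\]
The half-sums $\frac12(\pm\lambda_1\pm\lambda_2\pm\lambda_3)$ are the $\ell_i$ when the number of minus signs is even, and the $-\ell_i$ when it is odd. Hence the point $z_0=(\frac12;\lambda,0,-\frac12)$, of height $0$, is regular, and $L(z_0)=-\prod_i\G(\frac12\pm\ell_i)$.

From $z_0$ take long steps that alternately lower $x_4$ and $x_5$, beginning with $x_4$. This path passes through all the points $z_0+nv_{\rU}$. Exchanging $x_4$ and $x_5$ when $n$ is odd, we see that its $n$-th long step has the weight
\[
G_n=G\bigl(n-\tfrac12;\lambda,-\tfrac n2,-\tfrac{n-1}2\bigr).
\]
At this point the numbers $\xi_\eps$ are $\frac12-\ell_i$, $n-\ell_i$, $\frac n2+\ell_i$ and $\frac{n+1}2+\ell_i$. By \eqref{eq:G}, \eqref{eq:PU} and two applications of the duplication formula,
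\begin{align*}
G_n&=-\frac{(2n)!\,\PU(n;\ell)}{64}\,
\frac{\prod_i\G(\frac12-\ell_i)\,\G(n-\ell_i)\,\G(\frac n2+\ell_i)\,\G(\frac{n+1}2+\ell_i)}{\G(\frac n2)\,\G(\frac{n+1}2)\,\G(\frac{3n+1}2)\,\G(\frac{3n+2}2)\prod_j\G(n+\frac12\pm\lambda_j)}\\
&=-\frac\pi8\,\frac{(2n)!\,\PU(n;\ell)}{(n-1)!\,(3n)!}\,
\frac{\prod_i\G(\frac12-\ell_i)\,\G(n-\ell_i)\,\G(n+2\ell_i)}{\prod_j\G(n+\frac12\pm\lambda_j)}\\
&=\frac{L(z_0)}{8\pi}\,\frac{\prod_i\G(1\pm\ell_i)}{\prod_j\G(\frac12\pm\lambda_j)}\;T_{\rU}(n).
\end{align*}
Proposition~\ref{prop:path} says that $\sum_{n\ge1}G_n=L(z_0)$. Therefore
\[
\sum_{n\ge1}T_{\rU}(n)=8\pi\,\frac{\prod_j\G(\frac12\pm\lambda_j)}{\prod_i\G(1\pm\ell_i)}
=8\pi^4\,\frac{\prod_i\sinc(\pi\ell_i)}{\prod_j\cos\pi\lambda_j}.\qedhere
\]
\end{proof}

\appendix
\section{The polynomials in symmetric functions}\label{app}

Here we rewrite \eqref{eq:PC}--\eqref{eq:PU} in the variables $e_j$, $f_j$ and $g_j$ of Section~\ref{sec:sun}. This serves for the comparison with \cite{shalev} and for Corollary~\ref{cor:sun}; Section~\ref{sec:proofs} does not use it.

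For $\PC$ we have $p^2=e_4$ and $\Delta=\Delta(\varphi)=e_1^2-4e_2$. Put
\begin{align*}
\alpha&=N(6n+1)(28n^2+8n+1-2e_1)+\Delta,& M&=(N^4-2e_1N^2+\Delta)^2-64e_3N^2+64e_4,\\
\beta&=21N^4-6e_1N^2+\Delta,& M'&=3N^4-2e_1N^2-\Delta,
\end{align*}
and $\Phi=\prod_i(N^2-\varphi_i^2)=N^8-e_1N^6+e_2N^4-e_3N^2+e_4$. Then
\begin{gather*}
8\,q(\tfrac N2,2n;\varphi)=n\alpha+4(4n+1)p,\qquad 16\,q(\tfrac N2,N;\varphi^*)=N(\beta-16p),\\
\textstyle\prod_{i=1}^4(N^2-4\tau_i^2)=M-16pM'.
\end{gather*}
Since $M+\beta M'=64\Phi$, the terms of \eqref{eq:PC} that are odd in $p$ cancel, and
\begin{equation}\label{eq:PCsym}
N^9\,\PC=256\,n\,\alpha\,\Phi+(4n+1)(\beta M+256\,e_4M').
\end{equation}

For $\PZ$ put
\begin{align*}
\delta&=8\tau_2\tau_3\tau_4=f_1^3-4f_1f_2+8f_3,\\
\Lambda(y)&=\textstyle\prod_i(y+2\varphi_i)=y^4+2f_1y^3+4f_2y^2+(8f_3-2\delta)y+16f_4-f_1\delta,\\
\Theta&=\textstyle\prod_{j\ge2}(N^2-4\tau_j^2)\\
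&=N^6-(3f_1^2-8f_2)N^4+(3f_1^4-16f_1^2f_2+16f_2^2+16f_1f_3-64f_4)N^2-\delta^2.
\end{align*}
As $16\tau_1\tau_2\tau_3\tau_4=-\Delta-8p$, the last two terms of $q(\kappa,\mu;\varphi)$ in \eqref{eq:q} add up to $\kappa p-\mu\tau_1\tau_2\tau_3\tau_4$. Replacing $\varphi$ by $\varphi+\frac n2$ adds $n$ to $\tau_1$ and fixes $\tau_2,\tau_3,\tau_4$. Hence
\begin{multline}\label{eq:PZsym}
N^5\,\PZ=\bigl[3nN(5n+1)(17n^2+7n+1-2nf_1-2f_1^2+4f_2)+N\Lambda(n)-3n(2n+f_1)\delta\bigr]\Lambda(2N)\\
+3(3n+1)(f_1+4n+1)(f_1+6n+3)\,\Theta .
\end{multline}

For $\PU$ we have $\sum_j\lambda_j^2=-2g_2$, $\lambda_1\lambda_2\lambda_3=g_3$ and $\Delta(\lambda,-\frac n2)=\frac{n^4}{16}+g_2n^2+16g_4$, so that
\begin{equation}\label{eq:PUsym}
\PU=P_{\rU}(n)+(44n-12)\,g_2-\frac{8(5n-1)}{2n-1}\,g_3+\frac{32}n\,g_4 .
\end{equation}

Formula \eqref{eq:PUsym} is the definition of $\PU$ in \cite[Appendix~A]{shalev}. Multiplying out \eqref{eq:PCsym} and \eqref{eq:PZsym} gives exactly the $24$ and $45$ coefficients listed there. For example, the coefficient of $e_1^2e_4$ in \eqref{eq:PCsym} is $256n+(4n+1)(64-256)=-64(8n+3)$, and the part of \eqref{eq:PZsym} of degree $8$ in $\theta$ is $256Nf_4^2-16(7n+2)f_1f_4\delta-2Nf_1^2\delta^2$.

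\section*{Use of AI tools}
This paper was written by a large language model, without a computer algebra system. The expansions of \eqref{eq:PCsym} and \eqref{eq:PZsym} were carried out directly, and every coefficient was compared with \cite[Appendix~A]{shalev}.

\end{document}
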